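\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\F{\mathbb F}
\def\E{\mathbb E}
\def\P{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title[A short proof of the product theorem for subspaces]{A short proof of the product theorem for $r$-cross intersecting families of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V$ be a vector space of dimension $n$ over $\F_q$, and let $r\geq 3$ and $l<n\leq rl$.
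Consider $r$ non-empty families of $l$-dimensional subspaces, of sizes
$\qbinom{x_1}l,\ldots,\qbinom{x_r}l$, such that no choice of one member from each family spans $V$.
For $l$ large in terms of $q$ and $r$, Shimizu and Tokushige used a junta theorem for linear maps to prove that
$x_1+\cdots+x_r\leq r(n-1)$ and to determine the extremal families.
This implies their product theorem for $r$-cross intersecting families.
We give a short proof that works for every $l\geq 2$. It forms the direct sum of the families one at a time,
starting with the smallest, and applies a single eigenvalue bound at each step.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns an Erd\H{o}s--Ko--Rado type theorem of Shimizu and Tokushige \cite{ST}
for several families of subspaces. Their main result bounds the sum of the widths of $r$-cross union families,
and their proof rests on the junta theorem of Ellis, Kindler, and Lifshitz \cite{EKL}.
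We derive it instead from an elementary inequality for the direct sum of two families.
No asymptotic estimates occur, so the dimensions need not be large.

Throughout, $q$ is a prime power and $V$ is a vector space of dimension $n$ over $\F_q$.
We write $\qbinom Vk$ for the set of its $k$-dimensional subspaces. This set has $\qbinom nk$ elements, where
\[
\qbinom xk:=\prod_{j=0}^{k-1}\frac{q^{x-j}-1}{q^{k-j}-1}\qquad(x\geq k\text{ real}).
\]
Families $\FF_1,\ldots,\FF_r\subset\qbinom Vk$ are called $r$-cross intersecting if no choice of
$F_i\in\FF_i$ has $F_1\cap\cdots\cap F_r=\{0\}$.
For $(r-1)n\geq rk$, the largest product of their sizes was found by Chowdhury and Patk\'os \cite{CP}
when the families coincide, and by Tokushige \cite{T} when $r=2$.
The corresponding problem for sets was solved by Frankl and Tokushige \cite{FT11}.
The next statement was proved in \cite[Theorem~4]{ST} for $n-k$ large in terms of $q$ and $r$.

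\begin{theorem}\label{thm:product}
Let $r\geq 3$, $1\leq k\leq n-2$, and $(r-1)n\geq rk$. Then $r$-cross intersecting families
$\FF_1,\ldots,\FF_r\subset\qbinom Vk$ satisfy
\[
\prod_{i=1}^r|\FF_i|\leq\qbinom{n-1}{k-1}^r,
\]
with equality exactly when there is a line $L\in\qbinom V1$ such that $\FF_i=\{F\in\qbinom Vk:L\leq F\}$ for all $i$.
\end{theorem}

Dually, families $\FF_1,\ldots,\FF_r\subset\qbinom Vl$ are called $r$-cross union if no choice of $F_i\in\FF_i$ has
$F_1+\cdots+F_r=V$. Following \cite{ST}, the width $\|\FF\|_l$ of a non-empty family $\FF\subset\qbinom Vl$
is the unique $x\in[l,n]$ with $|\FF|=\qbinom xl$. Here is the main theorem.

\begin{theorem}\label{thm:width}
Let $r\geq 3$, $l\geq 2$, and $l+1\leq n\leq rl$. Then non-empty $r$-cross union families
$\FF_1,\ldots,\FF_r\subset\qbinom Vl$ satisfy
\[
\sum_{i=1}^r\|\FF_i\|_l\leq r(n-1),
\]
with equality exactly when there is a hyperplane $H$ of $V$ such that $\FF_i=\qbinom Hl$ for all $i$.
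\end{theorem}

In \cite[Theorem~5]{ST} it is assumed that $l\geq r$ and that $l$ is large in terms of $q$ and $r$,
and empty families are allowed, with width $0$. Since $n>r$ in that setting, an empty family makes the sum at most
$(r-1)n<r(n-1)$. Thus Theorem~\ref{thm:width} contains their result in full.
The only theorem we use without proof is the shadow theorem of Chowdhury and Patk\'os
(Theorem~\ref{thm:shadow} below), whose inequality is also used in \cite{ST}.

We end with related work. Frankl and Tokushige \cite{FT16} conjectured a version of
Theorem~\ref{thm:product} for families of different dimensions $k_1\geq\cdots\geq k_r$; the case $r=2$ is a theorem
of Suda and Tanaka \cite{SuT}. Li, Lv, and Wen \cite{LLW} proved the conjecture for $n\geq r(k_1+1)/(r-1)+1$
by the method of covers, and Wan and Wang \cite{WW} have now proved it completely.
In particular, Theorem~\ref{thm:product} is known, and we do not treat different dimensions here.
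These theorems bound the product, which is a weaker conclusion than the bound on the sum of the widths
(see \S\ref{sec:first}). As far as we know, Theorem~\ref{thm:width} is new for small $l$.

The argument closest to ours is that of Wan and Wang. They use the same eigenvalue bound, and their Lemma~13 is,
in dual form, the case $(s,t)=(a,b)$ of our Lemma~\ref{lem:sum}, together with its extremal families.
That case requires both families to be at least as large as the extremal ones.
To handle arbitrary sizes, they also use the singular values of inclusion matrices, the Suda--Tanaka theorem,
an estimate for the product of $r-2$ of the sizes, and an induction on $r$ involving upper shadows.
The new point here is that the lemma holds with real parameters $s,t$, subject to one condition,
and that this condition is automatic once the families are sorted.
This makes those further steps unnecessary for the theorems above.

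\section{Outline and two reductions}
The proof follows the chain
\begin{center}
Lemma~\ref{lem:kneser} $\Rightarrow$ Lemma~\ref{lem:sum} $\Rightarrow$ Proposition~\ref{prop:main}
$\Rightarrow$ Theorem~\ref{thm:width} $\Rightarrow$ Theorem~\ref{thm:product}.
\end{center}
This section contains the last two implications, which follow \cite[\S2]{ST} apart from Claim~\ref{claim:convert}.
The two lemmas are proved in \S\ref{sec:prelim}, and the proposition in \S\ref{sec:proof}.

\subsection{Reduction of Theorem~\ref{thm:product} to Theorem~\ref{thm:width}}\label{sec:first}
\begin{proof}
We may assume that no family is empty. Put $l=n-k$, so that $2\leq l<n\leq rl$.
Taking annihilators turns the $\FF_i$ into $r$-cross union families of $l$-subspaces of $V^*$,
say of widths $x_1,\ldots,x_r$. The function $\log(q^y-1)$ is concave and strictly increasing for $y>0$,
and hence so is $\log\qbinom xl$ for $x\geq l$. By Jensen's inequality and Theorem~\ref{thm:width},
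\[
\prod_{i=1}^r|\FF_i|=\prod_{i=1}^r\qbinom{x_i}l\leq\qbinom{(x_1+\cdots+x_r)/r}l^r
\leq\qbinom{n-1}l^r=\qbinom{n-1}{k-1}^r.
\]
Equality forces $\sum_i x_i=r(n-1)$. Then every dual family is $\qbinom Hl$ for one hyperplane $H$ of $V^*$,
so every $\FF_i$ consists of the $k$-subspaces through the line annihilated by $H$. The converse is clear.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:width} to Proposition~\ref{prop:main}}
The density of $\FF\subset\qbinom Va$ is $\mu(\FF):=|\FF|/\qbinom na$. We measure densities by the decreasing function
\[
h(s):=\frac{q^{n-s}-1}{q^n-1}\qquad(s\text{ real}).
\]
We have $h(0)=1$ and $h(n)=0$. For an integer $0<a<n$ and a hyperplane $H$, the density of $\qbinom Ha$ is $h(a)$.

\begin{proposition}\label{prop:main}
Let $r\geq 3$ and $n=rl$, and let $s_1,\ldots,s_r$ be positive reals with $s_1+\cdots+s_r\leq n$.
If $\FF_1,\ldots,\FF_r\subset\qbinom Vl$ are $r$-cross union and $\mu(\FF_i)\geq h(s_i)$ for all $i$,
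then there is a hyperplane $H$ such that $\FF_i=\qbinom Hl$ for all $i$.
\end{proposition}

The shadow $\Delta\FF$ of $\FF\subset\qbinom Va$ is the family of all $(a-1)$-subspaces of members of $\FF$.

\begin{theorem}[{\cite[Theorem~1.4]{CP}}]\label{thm:shadow}
Let $a\geq 2$ and $\emptyset\neq\FF\subset\qbinom Va$. Then $\|\Delta\FF\|_{a-1}\geq\|\FF\|_a$,
with equality only if $\FF=\qbinom Ua$ for some subspace $U\leq V$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:width} from Proposition~\ref{prop:main}]
The families $\FF_i=\qbinom Hl$ attain the bound. It therefore suffices to assume that the widths $x_i:=\|\FF_i\|_l$ satisfy
\begin{equation}\label{eq:large}
x_1+\cdots+x_r\geq r(n-1),
\end{equation}
and to deduce that all $\FF_i$ equal $\qbinom Hl$ for one hyperplane $H$.
We first translate widths into densities.

\begin{claim}\label{claim:convert}
There is $c=c(q,n,l)\in(0,l)$ such that every non-empty $\FF\subset\qbinom Vl$ satisfies
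$\mu(\FF)\geq h(l-cu)$, where $u=\|\FF\|_l-(n-1)$.
\end{claim}

\begin{proof}
Put $k=n-l$, $p=1-q^{-k}$, and $\lambda(z)=1+p(z-1)$. For $k\leq j<n$ let
\[
z_j=\frac{q^{j+u}-1}{q^j-1},\qquad c_j=\frac p{1-q^{-j}}\in(0,1],
\]
and let $c=\sum_j c_j$. Then $\mu(\FF)=h(l)\prod_j z_j$, and $c<l$ because $l\geq 2$ gives $c_{n-1}<1$.
The $z_j$ are positive, and they are either all at least $1$ or all at most $1$.
Using the identity $\lambda(zz')-\lambda(z)\lambda(z')=p(1-p)(z-1)(z'-1)$ repeatedly,
and then the weighted AM-GM inequality, we get
\[
\lambda\Big(\prod_j z_j\Big)\geq\prod_j\lambda(z_j)=\prod_j(1-c_j+c_jq^u)\geq q^{cu}.
\]
This rearranges to $\prod_j z_j\geq(q^{k+cu}-1)/(q^k-1)=h(l-cu)/h(l)$.
\end{proof}

Now we use induction on $rl-n$. If $n=rl$, put $s_i=l-c(x_i-n+1)$.
Then $s_i\geq l-c>0$, the claim gives $\mu(\FF_i)\geq h(s_i)$, and \eqref{eq:large} gives $\sum_i s_i\leq n$.
So Proposition~\ref{prop:main} applies.

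If $n<rl$, take a linear surjection $\pi:W\to V$ whose kernel is a line $L$, and let $\HH_i$ consist of
all $l$-subspaces of the spaces $\pi^{-1}(F)$ with $F\in\FF_i$.
These families are $r$-cross union in $W$, because subspaces that span $W$ have images that span $V$.
The members of $\HH_i$ containing $L$ correspond bijectively to $\Delta\FF_i$.
The others are the complements of $L$ in the spaces $\pi^{-1}(F)$, and there are $q^l$ of these for each $F$.
By Theorem~\ref{thm:shadow},
\[
|\HH_i|=q^l|\FF_i|+|\Delta\FF_i|\geq q^l\qbinom{x_i}l+\qbinom{x_i}{l-1}=\qbinom{x_i+1}l.
\]
Hence $\sum_i\|\HH_i\|_l\geq rn$, and by induction all $\HH_i$ equal $\qbinom{H'}l$ for a hyperplane $H'$ of $W$.
For $F\in\FF_i$ the space $\pi^{-1}(F)$ is spanned by its $l$-subspaces, so $L\leq\pi^{-1}(F)\leq H'$.
Thus $H=\pi(H')$ is a hyperplane of $V$, and $\FF_i\subset\qbinom Hl$ for all $i$.
By \eqref{eq:large}, none of these inclusions is proper.
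\end{proof}

\section{Preliminaries}\label{sec:prelim}
In this section $a,b$ are positive integers with $a+b\leq n$, and $(A,B)$ is chosen uniformly from the pairs in
$\qbinom Va\times\qbinom Vb$ with $A\cap B=\{0\}$. By invariance under $\mathrm{GL}(V)$,
each of $A$, $B$, and $A+B$ is uniform among the subspaces of its dimension.
We also need the positive increasing function
\[
\rho(s):=\frac{q^s-1}{q^n-q^s}\qquad(0<s<n).
\]

\subsection{Bipartite \texorpdfstring{$q$}{q}-Kneser graphs}
The next lemma is the expander mixing lemma for the bipartite graph formed by the pairs $(A,B)$.
The spectrum of this graph is known, see \cite{FW,SuT} and \cite[Theorem~8]{WW}. We include a proof for completeness.

\begin{lemma}\label{lem:kneser}
For all real functions $f$ on $\qbinom Va$ and $g$ on $\qbinom Vb$,
\[
\big|\E[f(A)g(B)]-\E f\,\E g\big|\leq\sqrt{\rho(a)\rho(b)\Var f\,\Var g}.
\]
\end{lemma}

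\begin{proof}
By symmetry, assume that $b\leq a$. The operators $(Tg)(A)=\E[g(B)\mid A]$ and $(T^*f)(B)=\E[f(A)\mid B]$
are adjoint with respect to the uniform measures, and they preserve constants.
By the Cauchy--Schwarz inequality, it suffices to show that the eigenvalues of $T^*T$
on the functions of mean zero are at most $\rho(a)\rho(b)$.

For a subspace $I$ of dimension $i\leq b$, let $e_I(F)=\one[I\leq F]$.
Given $A$, the $q^{ia}\qbinom{n-a}i$ subspaces of dimension $i$ that meet $A$ trivially are equally likely to lie in $B$. Hence
\[
(Te_I)(A)=\frac{\qbinom bi}{q^{ia}\qbinom{n-a}i}\,\one[I\cap A=\{0\}]
=\frac{\qbinom bi}{q^{ia}\qbinom{n-a}i}\sum_{J\leq I}(-1)^{\dim J}q^{\binom{\dim J}2}e_J(A).
\]
The second equality is the $q$-binomial identity $\sum_j(-1)^jq^{\binom j2}\qbinom dj=\one[d=0]$ with $d=\dim(I\cap A)$.
The same formula holds for $T^*$ with $a$ and $b$ exchanged.
So $T^*Te_I$ is $\theta_ie_I$ plus a linear combination of the $e_J$ with $\dim J<i$, where
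\[
\theta_i=\frac{q^{i(i-1)}\qbinom ai\qbinom bi}{q^{i(a+b)}\qbinom{n-b}i\qbinom{n-a}i}
=\prod_{j=0}^{i-1}\left(q^{2j-a-b}\cdot\frac{q^a-q^j}{q^{n-b}-q^j}\cdot\frac{q^b-q^j}{q^{n-a}-q^j}\right).
\]
Let $U_i$ be the span of the functions $e_I$ on $\qbinom Vb$ with $\dim I\leq i$.
Then $U_0$ consists of the constants, $U_b$ consists of all functions,
and $T^*T$ acts on $U_i/U_{i-1}$ as the scalar $\theta_i$.
Thus its eigenvalues on $U_0^\perp\cong U_b/U_0$ are among $\theta_1,\ldots,\theta_b$.
Every factor of the product lies in $(0,1)$, so the largest of these is $\theta_1=\rho(a)\rho(b)$.
\end{proof}

\subsection{The direct sum of two families}
For $\cA\subset\qbinom Va$ and $\cB\subset\qbinom Vb$, define
\[
\cA\oplus\cB:=\{X+Y:X\in\cA,\ Y\in\cB,\ X\cap Y=\{0\}\}\subset\qbinom V{a+b}.
\]

\begin{lemma}\label{lem:sum}
Suppose that real numbers $s,t\in(0,n)$ satisfy
\begin{equation}\label{eq:hyp}
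\mu(\cA)\geq h(s),\qquad\mu(\cB)\geq h(t),\qquad\rho(s)\rho(t)\geq\rho(a)\rho(b).
\end{equation}
Then $\mu(\cA\oplus\cB)\geq h(s+t)$. In the case of equality,
\begin{enumerate}
\item[\rm(i)] all three inequalities in \eqref{eq:hyp} are equalities, and
\item[\rm(ii)] $\qbinom Ca\subset\cA$ and $\qbinom Cb\subset\cB$ for every $C\in\cA\oplus\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=h(s)$ and $\beta=h(t)$, both in $(0,1)$. The definitions give
$\rho(s)\alpha(1-\alpha)=q^n(1-q^{-s})^2/(q^n-1)^2$, and similarly for $t$. Therefore
\begin{equation}\label{eq:identity}
\alpha\beta-h(s+t)=\frac{q^n(1-q^{-s})(1-q^{-t})}{(q^n-1)^2}
=\sqrt{\rho(s)\rho(t)\,\alpha(1-\alpha)\,\beta(1-\beta)}.
\end{equation}
Let $f=\frac{\alpha}{\mu(\cA)}\one_{\cA}$ and $g=\frac{\beta}{\mu(\cB)}\one_{\cB}$.
Then $0\leq f\leq 1$, $\E f=\alpha$, and $\Var f=\alpha^2/\mu(\cA)-\alpha^2\leq\alpha(1-\alpha)$,
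with equality only if $\mu(\cA)=\alpha$. The same holds for $g$ with $\beta$.
By Lemma~\ref{lem:kneser} and \eqref{eq:identity},
\begin{align*}
\mu(\cA\oplus\cB)=\P[A+B\in\cA\oplus\cB]&\geq\P[A\in\cA,\,B\in\cB]\geq\E[f(A)g(B)]\\
&\geq\alpha\beta-\sqrt{\rho(a)\rho(b)\Var f\,\Var g}\geq h(s+t).
\end{align*}
Equality in the last inequality gives (i). Equality in the first means that $A\in\cA$ and $B\in\cB$
whenever $A+B\in\cA\oplus\cB$. This gives (ii), since every subspace of $C$ has a complement in $C$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}
\begin{proof}
Since $h$ is decreasing, we may enlarge the $s_i$ so that their sum is $n$.
Renumber the families so that $s_1\geq\cdots\geq s_r$, and put $S_j=s_1+\cdots+s_j$.
This order provides the third condition in \eqref{eq:hyp}.

\begin{claim}\label{claim:order}
For $1\leq j<r$ we have $\rho(S_j)\rho(s_{j+1})\geq\rho(jl)\rho(l)$.
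If equality holds for $j=1$, then $s_1=\cdots=s_r=l$.
\end{claim}

\begin{proof}
Let $m=r-j$. For $0<y\leq l$ and $z=q^y$,
\[
\varphi(y):=\rho(n-my)\rho(y)=\frac{q^n-z^m}{q^n(z^m-1)}\cdot\frac{z-1}{q^n-z}
=\frac{q^{-n}}{1+z+\cdots+z^{m-1}}\left(1-\frac{z^m-z}{q^n-z}\right).
\]
Both factors on the right are positive and non-increasing in $z$, and the first is strictly decreasing if $m\geq 2$.
Now take $y$ to be the average of $s_{j+1},\ldots,s_r$.
Then $S_j=n-my$, and the ordering gives $y\leq s_{j+1}$ and $y\leq l$. Hence
\[
\rho(S_j)\rho(s_{j+1})\geq\varphi(y)\geq\varphi(l)=\rho(jl)\rho(l).
\]
For $j=1$ we have $m\geq 2$, so equality forces $y=l$.
Then the largest term $s_1$ equals the average $l$, and all the $s_i$ equal $l$.
\end{proof}

Let $\GG_1=\FF_1$ and $\GG_{j+1}=\GG_j\oplus\FF_{j+1}$.
For $j=1,\ldots,r-1$ in turn, Claim~\ref{claim:order} lets us apply Lemma~\ref{lem:sum} to $\GG_j$ and $\FF_{j+1}$,
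with $(a,b)=(jl,l)$ and $(s,t)=(S_j,s_{j+1})$. This yields
\[
\mu(\GG_{j+1})\geq h(S_{j+1}).
\]
The $r$-cross union condition says that $\GG_r$ is empty, so $\mu(\GG_r)=0=h(n)=h(S_r)$.
Thus equality holds in the last application of the lemma.
Going backwards by Lemma~\ref{lem:sum}(i), we find that it holds in every application.
By (i) and Claim~\ref{claim:order}, it follows that $s_i=l$ and $\mu(\FF_i)=h(l)$ for all $i$, and that $\mu(\GG_2)=h(2l)$.
Since $2l<n$, this means that $\GG_2$ and all the $\FF_i$ have width $n-1$.

By Lemma~\ref{lem:sum}(ii), the $l$-fold shadow $\Delta^l\GG_2$ is contained in $\FF_1\cap\FF_2$.
Theorem~\ref{thm:shadow} now gives
\[
n-1=\|\GG_2\|_{2l}\leq\|\Delta\GG_2\|_{2l-1}\leq\cdots\leq\|\Delta^l\GG_2\|_l\leq\|\FF_1\|_l=n-1,
\]
and its equality case shows that $\GG_2=\qbinom H{2l}$ for a hyperplane $H$.
So $\FF_1$ and $\FF_2$ contain $\qbinom Hl$, and comparing sizes we get $\FF_1=\FF_2=\qbinom Hl$.
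As all the $s_i$ are equal, any other family could have been placed second.
Therefore $\FF_i=\FF_1=\qbinom Hl$ for every $i$.
\end{proof}

\subsection*{The role of AI in this paper}
The proof was developed and the text was written by an AI system.

\begin{thebibliography}{99}
\bibitem{CP} A.~Chowdhury and B.~Patk\'os,
Shadows and intersections in vector spaces,
J. Combin. Theory Ser. A 117 (2010), 1095--1106.
\bibitem{EKL} D.~Ellis, G.~Kindler, and N.~Lifshitz,
Forbidden intersection problems for families of linear maps,
Discrete Analysis (2023).
\bibitem{FT11} P.~Frankl and N.~Tokushige,
On $r$-cross intersecting families of sets,
Combin. Probab. Comput. 20 (2011), 749--752.
\bibitem{FT16} P.~Frankl and N.~Tokushige,
Invitation to intersection problems for finite sets,
J. Combin. Theory Ser. A 144 (2016), 157--211.
\bibitem{FW} P.~Frankl and R.~M.~Wilson,
The Erd\H{o}s--Ko--Rado theorem for vector spaces,
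J. Combin. Theory Ser. A 43 (1986), 228--236.
\bibitem{LLW} Y.~Li, B.~Lv, and J.~Wen,
On the Frankl--Tokushige conjecture and almost complete $r$-cross $t$-intersection theorems for vector spaces,
arXiv:2609.05848.
\bibitem{ST} T.~Shimizu and N.~Tokushige,
A product theorem for $r$-cross intersecting families of subspaces,
arXiv:2608.28013.
\bibitem{SuT} S.~Suda and H.~Tanaka,
A cross-intersection theorem for vector spaces based on semidefinite programming,
Bull. Lond. Math. Soc. 46 (2014), 342--348.
\bibitem{T} N.~Tokushige,
The eigenvalue method for cross $t$-intersecting families,
J. Algebraic Combin. 38 (2013), 653--662.
\bibitem{WW} J.-C.~Wan and Y.~Wang,
A proof of the Frankl--Tokushige product conjecture for $r$-cross-intersecting families of subspaces,
arXiv:2612.27169.
\end{thebibliography}

\end{document}
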